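\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\title[SHARP FRACTURE THRESHOLDS]{SHARP FRACTURE THRESHOLDS IN THE INVERSE-DEFORMATION APPROACH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In the inverse-deformation model of a brittle bar, Rosakis, Healey and Alyanak found that only broken states are stable beyond some unspecified stretch $\la_m$. We obtain the optimal bounds $\la_1\le\la_m\le C_*\la_1$, where $\la_1$ is the stretch at which the homogeneous state finally loses stability and $C_*\approx2.077$ is explicit. Global minimizers break at a single stretch, given by quadratures, which lies between the Griffith stretch and twice its value. These bounds hold for every convex-concave stored energy of the model and every higher-gradient coefficient, and none of the four constants can be improved. They give necessary and sufficient conditions for fracture. We also find an exact stability criterion for every inhomogeneous equilibrium, and identify both thresholds for long bars of nondegenerate material.
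\end{abstract}
\maketitle

\section{Introduction}

\noindent A model of brittle fracture should say at what load a body breaks. Two answers are customary. One is the load at which the intact state loses stability. The other, due to Griffith \cite{griffith}, is the load at which the stored energy suffices to pay for a crack. In a model with an internal length neither need be correct, because the body may first localize its deformation and remain intact under further loading. We determine how long fracture can be delayed in this way in the model of Rosakis, Healey \& Alyanak \cite{RHA}.

\subsection*{Motivation}
The model combines Shield's inverse formulation of elasticity \cite{shield} with Truskinovsky's view of fracture as a change of phase \cite{trusk}. A bar of unit reference length, with stored energy $W$, is pulled to length $\la$. Its state is the inverse stretch $H\ge0$, a function on $[0,\la]$ with unit integral, and its energy is
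\begin{equation}\label{E}
E[H]=\int_0^\la\Big[\frac\ep2(H')^2+W^*(H)\Big]dy,\qquad W^*(H)=HW(1/H).
\end{equation}
The bar is broken if $H$ has a zero, and an interval on which $H=0$ is an open crack.

According to \cite[Theorem 5.2]{RHA}, beyond some finite stretch $\la_m$ the solution with a crack at one end is the only stable one and minimizes the energy. The number $\la_m$ comes from an argument by contradiction and is not estimated. The proof also uses properties of the characteristic equation that are read from a typical graph of $\ddot W^*$. These do not follow from the stated hypotheses on $W$, and they fail for the Lennard-Jones energy.

Healey, Paroni \& Rosakis \cite{HPR} later found the $\Gamma$-limit of the rescaled energy as $\ep\to0$ at fixed $\la$. In that limit the bar is broken for every $\la>1$, so the threshold is not resolved. Gupta \cite{gupta} showed that the instability argument of \cite{RHA} does not cover solutions cracked at both ends. He derived second-order stability conditions, and found numerically that solutions with one or two end cracks are stable. Energies of the form \eqref{E} also govern thin films. There Laugesen \& Pugh \cite{LP1,LP2} proved instability criteria for positive states, and compared the energies of constant, positive and compactly supported states for power laws. To our knowledge, the thresholds have not been estimated for general $W$ and $\ep$.

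\subsection*{Methods}
Following Carr, Gurtin \& Slemrod \cite{cgs} and \cite{RHA}, we label equilibria by chords of the graph of $W^*$. The Modica--Mortola inequality, cf.\ \cite{modica}, bounds the energy of any state from below by a function of its two extreme values. A sliding construction supplies a matching upper bound. Local and global minimization thus reduce exactly to problems in two variables. To estimate the length of an equilibrium we compare $W^*$ with a quartic, the power known to be critical for thin films \cite{BP}.

\subsection*{Results}
Let $\la_m$ be the supremum of the stretches at which some unbroken state is a local minimizer, and let $\la_1$ be the supremum of those with $\la^5\ddot W(\la)+\ep\pi^2>0$. In the situation of \cite{RHA}, $\la_1$ is the first bifurcation point. Our main result, Theorem \ref{thm:local}, is that for all $W$ and $\ep$,
\begin{equation}\label{Cstar}
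\la_1\le\la_m\le C_*\la_1,\qquad
C_*=1+\frac{\sqrt6}{\pi}\int_0^1\sqrt{\frac{1-t}{t(1+t+t^2)}}\,dt\approx2.077 .
\end{equation}
In particular, $\la_m$ is finite if and only if $\la_1$ is.

Global minimizers are unbroken below a stretch $\la_c$ and broken above it. Theorem \ref{thm:global} gives formulas for $\la_c$ and for the energy $e_*$ of the broken bar. If the Griffith stretch $\la_G$ is defined by $W(\la_G)=e_*$, then
\begin{equation}\label{two}
\la_G\le\la_c\le2\la_G .
\end{equation}
All four constants in \eqref{Cstar} and \eqref{two} are optimal. The diagrams in \cite{RHA} suggest that $\la_m$ might be the larger of $\la_1$ and the stretch $\la_*$ at which the first branch breaks. This is false: $C_*$ cannot be lowered even if $\la_1$ is replaced by $\max\{\la_1,\la_*\}$.

If $F^4\dot W(F)$ is strictly increasing, there is at most one solution with a single end crack, up to reflection. It is a strict local minimizer as soon as its crack opens. Without such a condition there may be several stable ones.

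For small $\ep$, that is, for long bars, we show that $\la_c=\la_G$ for every $W$, and that $\la_m=\la_1$ under a nondegeneracy assumption. For $W(F)=(1-1/F)^2$, the principal example of \cite{RHA}, both equalities hold for all $\ep$.

The paper is arranged as follows. Section 2 describes the equilibria and contains the two length estimates behind \eqref{Cstar} and \eqref{two}. In Section 3 we carry out the reduction and classify the stable states. The threshold theorems are proved in Section 4. Section 5 treats long bars, and closes with specific models that establish optimality.

\section{Formulation and Length Estimates}

Throughout, $W$ satisfies the hypotheses stated in \cite{RHA}:
\begin{equation}\label{hyp}
\begin{array}{l}
W\in C^3(0,\infty);\quad W(1)=0;\quad W(F)>0\text{ for }F\ne1;\\[2pt]
W(F)\to\infty\text{ as }F\to0;\quad W(F)\to\gamma\in(0,\infty)\text{ as }F\to\infty;\\[2pt]
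W\text{ is strictly convex on }(0,1/\kappa)\text{ and strictly concave on }(1/\kappa,\infty),
\end{array}
\end{equation}
where $0<\kappa<1$. Primes denote spatial derivatives, and dots all others. It follows that $\dot W>0$ on $(1,\infty)$, and that $F\dot W(F)\le2[W(F)-W(F/2)]\to0$ as $F\to\infty$. Put
\[
w(z)=W(1/z),\qquad w(0)=\gamma,\qquad W^*(z)=zw(z).
\]
Then $w$ is strictly decreasing on $[0,1]$, $W^*\in C^1[0,\infty)$, and
\begin{equation}\label{second}
\ddot W^*(z)/z^2=F^5\ddot W(F),\qquad F=1/z .
\end{equation}
Thus $\dot W^*$ is strictly decreasing on $[0,\kappa]$ and strictly increasing on $[\kappa,\infty)$. We define
\begin{equation}\label{la1}
\la_1=\sup\{F>0:\ F^5\ddot W(F)+\ep\pi^2>0\}\in(1/\kappa,\infty].
\end{equation}

The admissible states form the set
\[
\cK_\la=\Big\{H\in H^1(0,\la):\ H\ge0,\ \int_0^\la H\,dy=1\Big\}.
\]
A state is \emph{stable} if it is a local minimizer of $E$ on $\cK_\la$ in the $H^1$ topology, and \emph{strictly stable} if it is a strict one. The homogeneous state $H\equiv1/\la$ has energy $W(\la)$. By the direct method, $E$ attains its minimum $e(\la)$ on $\cK_\la$.

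By an \emph{equilibrium} we mean a state $H\in C^1[0,\la]$ such that, for some constant $\vp$,
\begin{equation}\label{EL}
\ep H''=\dot W^*(H)-\vp\ \text{ on }\{H>0\},\qquad H'(0)=H'(\la)=0 .
\end{equation}
Stable states are equilibria, by the argument of \cite[Theorem 2.3]{RHA}. Indeed, the first variation gives a constant $\vp$ and a measure $\nu\ge0$, carried by $\{H=0\}$, with
\[
\int_0^\la\big[\ep H'\psi'+(\dot W^*(H)-\vp)\psi\big]dy=\int\psi\,d\nu\quad\text{for all }\psi\in H^1(0,\la).
\]
Hence $H'$, extended by zero, has bounded variation, and it can jump only downward and only at zeros of $H$. Since $H\ge0$, there are no such jumps.

For $0\le a<b$, let $\vp z+\si$ be the affine function that agrees with $W^*$ at $a$ and $b$, and set
\[
U(z)=W^*(z)-\vp z-\si,\qquad \cA=\{(a,b):\ 0\le a<b,\ \dot U(b)<0\}.
\]
We usually suppress the dependence on $(a,b)$. The set $\cA$ is relatively open in $\{0\le a<b\}$. For $a=0$ we have $U(z)=z[w(z)-w(b)]$, so $(0,b)\in\cA$ for $0<b<1$. For every chord, $w(b)=\vp+\si/b$, and
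\begin{equation}\label{id}
E[H]=\vp+\si\la+\int_0^\la\Big[\frac\ep2(H')^2+U(H)\Big]dy\quad\text{for all }H\in\cK_\la .
\end{equation}

\begin{prop}\label{prop:chord}
Let $(a,b)\in\cA$. Then $a<\kappa$, $b<1$ and $\dot U>0$ on $[0,a]$. The function $U(z)/(z-a)$ is positive and decreasing on $(a,b)$. Moreover $\si\ge0$, with equality if and only if $a=0$.
\end{prop}

\begin{proof}
By Rolle's theorem $\dot U(c)=0$ for some $c\in(a,b)$. Since $\dot U$ increases on $[\kappa,\infty)$ and $\dot U(b)<0$, we have $c<\kappa$. Therefore $\dot U>0$ on $[0,c)$ and $\dot U<0$ on $(c,b]$. So $U$ is concave and increasing on $[0,c]$, and positive and decreasing on $[c,b)$. As $\si=-U(0)$, this proves everything except $b<1$. If $b\ge1$, then $\vp>\dot W^*(b)\ge0$ and $U(1)=-\vp-\si<0$, although $1\in(a,b]$.
\end{proof}

For $(a,b)\in\cA$ we introduce the length, mass and action
\begin{equation}\label{lmS}
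\ell=\sqrt{\frac\ep2}\int_a^b\frac{dz}{\sqrt U},\qquad
m=\sqrt{\frac\ep2}\int_a^b\frac{z\,dz}{\sqrt U},\qquad
S=\int_a^b\sqrt{2\ep U}\,dz .
\end{equation}
The \emph{arc} $P=P_{a,b}$ is the solution of $\frac\ep2(P')^2=U(P)$ that decreases strictly from $b$ to $a$ on $[0,\ell]$. We extend it by $b$ for $y<0$ and by $a$ for $y>\ell$. Then
\begin{equation}\label{arc}
m=\int_0^\ell P\,dy,\qquad
S=2\int_0^\ell U(P)\,dy=\int_{\mathbb R}\Big[\frac\ep2(P')^2+U(P)\Big]dy .
\end{equation}
The quotient $U(z)/[(z-a)(b-z)]$ extends to a positive continuous function of $(a,b)\in\cA$ and $z\in[a,b]$. Hence $\ell$, $m$, $S$ and $P\in C^1(\mathbb R)$ depend continuously on $(a,b)$.

\begin{prop}\label{prop:eq}
Let $H$ be a nonconstant equilibrium with range $[a,b]$. Then $(a,b)\in\cA$ and $a<1/\la<b$; in particular $\la>1$. The graph of $H$ consists of $n\ge1$ translated or reflected copies of the arc and, if $a=0$, possibly of intervals on which $H=0$. Moreover
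\[
nm=1,\qquad E[H]=nS+\vp+\si\la,\qquad n\ell\le\la,\ \text{ with equality if }a>0 .
\]
\end{prop}

\begin{proof}
On each component of $\{H>0\}$, \eqref{EL} has the first integral $\frac\ep2(H')^2=W^*(H)-\vp H-\si$. If $H$ is broken, every component has an endpoint where $H=H'=0$, so $\si=0$. In all cases, then, the identity holds on $[0,\la]$ with a single $\si$. Since $H'$ vanishes at extrema, $\vp$ and $\si$ are the constants of the chord $(a,b)$. At a maximum point $\dot U(b)=\ep H''\le0$, and equality would give $H\equiv b$ by uniqueness for \eqref{EL}. Thus $(a,b)\in\cA$, and $H'$ vanishes only where $H=a$ or $H=b$. The rest follows from \eqref{id} and \eqref{arc}.
\end{proof}

The constant $\si$ is the stress in the bar \cite{RHA}. We call a nonconstant equilibrium a \emph{neck} if $a>0$, a \emph{one-crack solution} if $a=0$ and $n=1$, and a \emph{two-crack solution} if $n=2$ and $H$ vanishes identically near both ends.

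\begin{thm}\label{thm:length}
Let $(a,b)\in\cA$.

(i) Suppose $\la_1<\infty$. If $b\le1/\la_1$, then $m<1$. If $m=1$, then $\ell<C_*\la_1$.

(ii) If $m=1$, and $F\ge1$ satisfies $W(F)\ge S+\vp+\si\ell$, then $\ell<2F$.
\end{thm}

\begin{proof}
(i) Put $h=1/\la_1$. By \eqref{second} and \eqref{la1}, $\ddot U(z)\le-\ep\pi^2z^2$ on $(0,h]$. Whenever $a<d\le\min\{b,h\}$, this gives
\begin{equation}\label{quartic}
U(z)\ge\frac{\ep\pi^2}{12}(z-a)(d-z)q(z)\ \text{ on }[a,d],\qquad q(z)=z^2+\alpha z+\beta,
\end{equation}
where $\alpha=a+d$ and $\beta=a^2+ad+d^2$. Indeed, the right side has second derivative $-\ep\pi^2z^2$, so the difference is concave, and it is nonnegative at both ends.

If $b\le h$, we take $d=b$ and obtain
\[
m\le\sqrt6\int_a^b\frac{z}{\sqrt{q(z)}}\,\frac{dz}{\pi\sqrt{(z-a)(b-z)}} .
\]
The last factor is a probability measure with mean $\bar z=(a+b)/2$. The function $z/\sqrt q$ is concave, since its second derivative is $-(\alpha z^2+\alpha^2z/4+3\beta z+\alpha\beta)q^{-5/2}$. As $q(\bar z)=7\bar z^2-ab>6\bar z^2$, Jensen's inequality yields $m<1$.

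Now let $m=1$, so that $b>h$ and $\ell-\la_1=\int_0^\ell(1-P/h)\,dy$. This is negative if $a\ge h$. Otherwise we discard the part where $P>h$, use \eqref{quartic} with $d=h$, and substitute $z=a+(h-a)t$:
\[
\ell-\la_1<\frac{\sqrt6}{\pi h}\int_a^h\sqrt{\frac{h-z}{(z-a)q(z)}}\,dz
=\frac{\sqrt6\,(h-a)}{\pi h}\int_0^1\sqrt{\frac{1-t}{t\,q(z)}}\,dt .
\]
Since $z\ge ht$, we have $q(z)\ge h^2(1+t+t^2)$. The right side is therefore at most $(C_*-1)\la_1$.

(ii) We may assume $F<\ell$. Put $h=1/F$. From $m=1$ we have $a<1/\ell<b$, so $h>a$. Also $W(F)>\vp+\si/b=W(1/b)$, so $h<b$. Since $W(F)=FU(h)+\vp+\si F$ and $\si\ge0$, the hypothesis gives
\begin{equation}\label{SFU}
S\le FU(h).
\end{equation}
On the interval $J\subset[0,\ell]$ where $P<h$, use the variable $t=(P-a)/(h-a)$. By Proposition \ref{prop:chord}, $U(P)/t$ decreases with $t$. Hence $U(P)\ge tU(h)$, and $|dy/dt|=\rho(t)t^{-1/2}$ with $\rho$ increasing. Because $\int_0^1(1-3t)t^{-1/2}dt=0$,
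\[
\int_J(1-3t)\,dy=\int_0^1(1-3t)\big[\rho(t)-\rho(\tfrac13)\big]t^{-1/2}dt\le0 .
\]
Together with \eqref{arc} and \eqref{SFU}, this shows that
\[
\ell-F=\int_0^\ell\Big(1-\frac Ph\Big)dy<\int_J(1-t)\,dy\le2\int_Jt\,dy\le\frac{S}{U(h)}\le F.\qedhere
\]
\end{proof}

\begin{rem}
Replacing $\ep$ by $n^2\ep$ multiplies $\ell$ and $m$ by $n$. Hence every neck with $n$ arcs has $\la<C_*\la_n$, where $\la_n$ is given by \eqref{la1} with $n^2\ep$ in place of $\ep$. This quantifies the boundedness of the unbroken sub-branches in \cite[Theorem 4.3]{RHA}, and it applies whether or not the neck lies on a bifurcating branch.
\end{rem}

\section{Stability via Reduction to Two Variables}

For $(a,b)\in\cA$ define
\[
\Psi_\la(a,b)=S+\vp+\si\la ,
\]
and for $0\le b\le1$ define the continuous functions
\begin{equation}\label{Phi}
\Phi_n(b)=w(b)+n\int_0^b\sqrt{2\ep z[w(z)-w(b)]}\,dz .
\end{equation}
Thus $\Psi_\la(0,b)=\Phi_1(b)$, and a broken equilibrium with $n$ arcs has energy $\Phi_n(b)$.

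\begin{thm}\label{thm:red}
Let $(a,b)\in\cA$ with $a<1/\la<b$. Every $H\in\cK_\la$ with range $[a,b]$ satisfies $E[H]\ge\Psi_\la(a,b)$. Some translate $P_{a,b}(\cdot+\tau)$, restricted to $[0,\la]$, belongs to $\cK_\la$. Its energy is at most $\Psi_\la(a,b)$, and strictly less if $\la<\ell$. Consequently
\begin{equation}\label{e}
e(\la)=\min\Big\{W(\la),\ \inf_{(a,b)\in\cA,\ b\ge1/\la}\Psi_\la(a,b)\Big\}.
\end{equation}
\end{thm}

\begin{proof}
The lower bound follows from \eqref{id} and the inequality
\begin{equation}\label{MM}
\frac\ep2(H')^2+U(H)\ge\sqrt{2\ep U(H)}\,|H'| .
\end{equation}
As $\tau$ increases, $\int_0^\la P(y+\tau)\,dy$ passes continuously from $\la b>1$ to $\la a<1$, so some translate is admissible. Its energy is bounded by means of \eqref{id} and \eqref{arc}, and part of the arc is lost if $\la<\ell$.

For the remaining chords in \eqref{e} we have $1/\la\le a$ or $1/\la=b$. Then $U(1/\la)\le0$, that is, $W(\la)\le\vp+\si\la<\Psi_\la(a,b)$. Hence $e(\la)$ is at most the right side of \eqref{e}. Proposition \ref{prop:eq}, applied to a minimizer, gives the opposite inequality.
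\end{proof}

At a positive equilibrium the second variation and its operator are
\[
Q[\eta]=\int_0^\la\big[\ep(\eta')^2+\ddot W^*(H)\eta^2\big]dy,\qquad L\eta=-\ep\eta''+\ddot W^*(H)\eta .
\]
If $H$ is stable, then $Q\ge0$ on functions of mean zero. Any such function with $Q[\eta]=0$ then minimizes $Q$, and so
\begin{equation}\label{null}
L\eta=\text{const},\qquad\eta'(0)=\eta'(\la)=0 .
\end{equation}
Part (ii) of the next theorem is essentially known from \cite{cgs,RHA,gupta}; we include a short proof.

\begin{thm}\label{thm:class}
Let $H$ be a nonconstant equilibrium with range $[a,b]$ and $n$ arcs.

(i) If $n=1$, then $H$ is stable if and only if $(a,b)$ is a local minimum point of $\Psi_\la$ on $\cA$.

(ii) If $n\ge2$, then $H$ is not strictly stable, and it is unstable unless it is a two-crack solution.

(iii) A two-crack solution, or a one-crack solution with $\la>\ell$, is stable if and only if $b$ is a local minimum point of $\Phi_n$. In the one-crack case, a strict local minimum gives strict stability.
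\end{thm}

\begin{proof}
(i) Here $E[H]=\Psi_\la(a,b)$. The extreme values of a nearby state form a nearby point of $\cA$, so sufficiency follows from Theorem \ref{thm:red}. Conversely, suppose $(a_j,b_j)\to(a,b)$ with $\Psi_\la(a_j,b_j)<\Psi_\la(a,b)$. After a reflection, $H=P_{a,b}$ on $[0,\la]$. At $\tau=0$ the function $\int_0^\la P_{a,b}(y+\tau)\,dy$ has value $1$ and derivative $a-b<0$. Hence there are admissible translates $P_{a_j,b_j}(\cdot+\tau_j)$ with $\tau_j\to0$. They converge to $H$ and have lower energy.

(ii) If $a>0$, we follow \cite{cgs} and take $\eta=H'$ on $[0,2\ell]$ and $\eta=0$ elsewhere. It has mean zero, and $Q[\eta]=0$ because $LH'=0$. But $\eta'(0)=H''(0)\ne0$, contrary to \eqref{null}.

Next let $a=0$, with $\{H>0\}$ disconnected. Then $H=b$ at two distinct points $y_1,y_2$. Delete a short interval $I$ centered at $y_1$ (one-sided, if $y_1$ is an end of the bar), and put $\mu=\int_IH\,dy<b|I|$. Insert at $y_2$ an interval of length $\mu/b$ on which $H=b$. Insert at a zero of $H$ an interval of length $|I|-\mu/b$ on which $H=0$. The new state is admissible, and it tends to $H$ in $H^1$ as $|I|\to0$. The insertions add nothing to the integral in \eqref{id}, while the deletion lowers it. So $H$ is unstable.

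Finally let $a=0$, with $\{H>0\}$ connected. Then $n=2$ and $H(0)=H(\la)=0$. The translates of $H$ modulo $\la$ are admissible and have the same energy, so $H$ is not strictly stable. If $H$ is stable, so are all small translates, and they must satisfy the boundary conditions in \eqref{EL}. This forces $H$ to vanish near both ends.

(iii) Necessity for $n=1$ is contained in (i). For $n=2$ we have $H(y)=P_{0,b}(|y-y_0|)$. The same argument applies to the competitors $P_{0,b_j}(|y-y_0|+\tau_j)$, whose energy is at most $\Phi_2(b_j)$.

For sufficiency, let $\tilde H\in\cK_\la$ be uniformly close to $H$, with maximum $\tilde b$ attained at $\tilde y$. Let $U$ now refer to the chord $(0,\tilde b)$, and let $I$ be one of the $n$ crack intervals of $H$. Choose $\delta_0>0$ so small that, for all $\tilde b$ near $b$, the function $U$ increases on $[0,\delta_0]$ and $\int_0^{\delta_0}\sqrt{2\ep/U}\,dz<|I|$. We may assume $\tilde H\le\delta_0$ on $I$. Let $\delta$ be the value of $\tilde H$ at the inner endpoint of $I$, and put $s=U(\min_I\tilde H)$. We apply \eqref{MM} to $U-s$ and use $\sqrt U-\sqrt{(U-s)_+}\le s/\sqrt U$:
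\begin{equation}\label{tail}
\int_I\Big[\frac\ep2(\tilde H')^2+U(\tilde H)\Big]dy
\ge s|I|+\int_0^\delta\sqrt{2\ep(U-s)_+}\,dz\ge\int_0^\delta\sqrt{2\ep U}\,dz .
\end{equation}
The last inequality is strict if $s>0$. The interval between $\tilde y$ and $I$ contributes at least $\int_\delta^{\tilde b}\sqrt{2\ep U}\,dz$, and $U(\tilde H)\ge0$ everywhere. Summing over the cracks gives $E[\tilde H]\ge\Phi_n(\tilde b)\ge\Phi_n(b)=E[H]$.

Suppose that $n=1$ and the minimum is strict. A nearby state of equal energy then has $\tilde b=b$ and $s=0$. It is itself stable, hence an equilibrium with range $[0,b]$. By Proposition \ref{prop:eq} it coincides with $H$.
\end{proof}

\begin{prop}\label{prop:hom}
The homogeneous state is strictly stable if $\la^5\ddot W(\la)+\ep\pi^2>0$, and unstable if $\la>\la_1$.
\end{prop}

\begin{proof}
In the first case $Q$ is coercive on functions of mean zero, by \eqref{second} and Poincar\'e's inequality, as in \cite[Proposition 4.6]{RHA}. If $\la>\la_1$, then $W^*(z)+\ep\pi^2z^4/12$ is concave near $z=1/\la$. For $H=[1+t\cos(\pi y/\la)]/\la$ with small $t\ne0$, Jensen's inequality gives
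\[
E[H]-W(\la)\le\frac{\ep\pi^2}{\la^3}\Big[\frac{t^2}4-\frac1{12}\Big(3t^2+\frac38t^4\Big)\Big]<0 .\qedhere
\]
\end{proof}

It remains to locate the minima of $\Phi_n$. A useful condition is
\begin{equation}\label{mono}
F^4\dot W(F)\text{ is strictly increasing on }(1,\infty).
\end{equation}
This is automatic on $(1,1/\kappa]$, and $F^4\dot W(F)=-\int_1^\infty(sF)^5\ddot W(sF)s^{-5}ds$. Hence \eqref{mono} holds whenever $F^5\ddot W$ is strictly decreasing on $(1/\kappa,\infty)$. In particular it holds if the characteristic equation $F^5\ddot W(F)=-\ep\pi^2$ has a single root for each $\ep$, as envisaged in \cite{RHA}.

\begin{prop}\label{prop:Phi}
For $0<b<1$,
\begin{equation}\label{dPhi}
\dot\Phi_n(b)=|\dot w(b)|\,[\,n\,m(0,b)-1\,].
\end{equation}
The function $m(0,b)$ tends to infinity as $b\to1$, and it is strictly increasing on an interval $(b_0,1)$ independent of $\ep$. Under \eqref{mono} it is strictly increasing on $(0,1)$.
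\end{prop}

\begin{proof}
Regard $S(0,b)=\int_0^1\sqrt{2\ep z[w(z)-\vp]_+}\,dz$ as a function of $\vp=w(b)$. By Tonelli's theorem it is a primitive of the continuous function $-m$. This gives \eqref{dPhi}. Next, the substitution $z=bt$ yields
\[
m(0,b)=\sqrt{\frac\ep2}\int_0^1\sqrt{\frac t{D(t,b)}}\,dt,\qquad
D(t,b)=\frac{w(bt)-w(b)}{b^3}=\frac1{b^4}\int_t^1\dot W\Big(\frac1{bs}\Big)\frac{ds}{s^2}.
\]
Under \eqref{mono}, $D$ is strictly decreasing in $b$, which proves the last claim.

In general, fix $t_0\in(\kappa,1)$, let $b\ge\kappa/t_0$, and split $m=m_1+m_2$ into the contributions of $t<t_0$ and $t>t_0$. For $t<t_0$, $D$ is bounded away from zero, and $\partial D/\partial b$ is bounded because $z\dot w=\dot W^*-w$ is. So $m_1$ is Lipschitz up to $b=1$. For $t>t_0$, the convexity of $W$ on $[1,1/\kappa]$ shows that $b^4D$ decreases with $b$. Hence $m_2/b^2$ increases, and
\[
m_2(\tilde b)-m_2(b)\ge m_2(b)(\tilde b-b)\quad\text{for }b<\tilde b<1 .
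\]
Finally $D(t,1)=w(t)=O((1-t)^2)$, so $m_2\to\infty$ as $b\to1$ by Fatou's lemma. The remaining claims follow.
\end{proof}

By \eqref{dPhi}, one-crack solutions correspond to the critical points $b\in(0,1)$ of $\Phi_1$, and each exists precisely for $\la\ge\ell(0,b)$. When $b$ is unique we write $\la_*=\ell(0,b)$, the fracture stretch of \cite{RHA}. Theorem \ref{thm:class}(iii) and Proposition \ref{prop:Phi} now give:

\begin{cor}\label{cor:unique}
Assume \eqref{mono}. Up to reflection there is at most one one-crack solution, and it is strictly stable for every $\la>\la_*$. Every two-crack solution is stable.
\end{cor}

\section{Fracture Thresholds}

We define
\begin{align*}
\la_m&=\sup\{\la:\ \text{some unbroken state in $\cK_\la$ is stable}\},\\
\la_c&=\sup\{\la:\ \text{some unbroken state minimizes $E$ on $\cK_\la$}\}\le\la_m .
\end{align*}
The fracture energy $e_*$ and the Griffith stretch $\la_G\in(1,\infty]$ are given by
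\begin{equation}\label{estar}
e_*=\min_{0\le b\le1}\Phi_1(b),\qquad W(\la_G)=e_* .
\end{equation}
Here $0<e_*\le\Phi_1(0)=\gamma$, and $\la_G=\infty$ means that $e_*=\gamma$. By Proposition \ref{prop:Phi}, $\Phi_1$ is strictly increasing near $b=1$. Thus if $e_*<\gamma$, every minimum point lies in $(0,1)$ and satisfies $m(0,b)=1$.

\begin{thm}\label{thm:global}
For every $W$ satisfying \eqref{hyp} and every $\ep>0$,
\[
\la_G\le\la_c\le2\la_G .
\]
More precisely,
\begin{equation}\label{lac}
\la_c=\max\Big\{\la_G,\ \sup\frac{e_*-\vp-S}{\si}\Big\},
\end{equation}
where the supremum is over all $(a,b)\in\cA$ with $a>0$ and $w(b)+S<e_*$. For $\la<\la_c$, every global minimizer is unbroken. If $\la_c<\infty$, each minimum point $b$ of $\Phi_1$ has $\ell(0,b)\le\la_c$. For $\la>\la_c$ the global minimizers are exactly the corresponding one-crack solutions, and $e(\la)=e_*$.
\end{thm}

\begin{proof}
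Every broken state has energy at least $e_*$. This follows from Theorem \ref{thm:red} if its maximum is less than $1$. Otherwise \eqref{MM}, with $W^*$ in place of $U$, gives $E\ge\Phi_1(1)$. On the other hand,
\begin{equation}\label{ele}
e(\la)\le e_*\quad\text{for all }\la\ge1 .
\end{equation}
Indeed, let $0<b<1$. If $b\ge1/\la$, then $e(\la)\le\Phi_1(b)$ by \eqref{e}. If not, $e(\la)\le W(\la)\le w(b)\le\Phi_1(b)$.

Let $\Lambda$ denote the right side of \eqref{lac}, and let $\la\ge1$. By \eqref{e}, we have $e(\la)<e_*$ if and only if either $\la<\la_G$, or
\[
1/b\le\la<(e_*-\vp-S)/\si\quad\text{for some }(a,b)\in\cA\text{ with }a>0 .
\]
This interval is nonempty exactly when $w(b)+S<e_*$, and then $1/b<\la_G$. Therefore $e(\la)<e_*$ if and only if $\la<\Lambda$, and all minimizers are then unbroken. For $\la<1$ the minimizer is homogeneous, by Proposition \ref{prop:eq}.

Now suppose that there is an unbroken minimizer at some $\la>1$. By Theorem \ref{thm:class}(ii) it is homogeneous or a neck with one arc. Its energy is accordingly $W(\la)$, or $\Psi_\la(a,b)$ with $\si>0$ and $b>1/\la$. Both expressions increase strictly with $\la$. By \eqref{e} and \eqref{ele}, the minimum energy is less than $e_*$ at all slightly smaller stretches, so $\la\le\Lambda$. This proves \eqref{lac}. If moreover $\la>\la_G$, the minimizer must be a neck, with $m=1$, $\ell=\la$ and $S+\vp+\si\ell\le W(\la_G)$. Theorem \ref{thm:length}(ii) then gives $\la<2\la_G$.

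Finally let $\la_c<\infty$, so that $e_*<\gamma$, and let $\Phi_1(b)=e_*$. For $\la$ in the nonempty interval $(1/b,\ell(0,b))$, Theorem \ref{thm:red} gives $e(\la)<e_*$. Hence $\ell(0,b)\le\la_c$. For $\la>\la_c$ we have $e(\la)=e_*$, so the corresponding one-crack solution is a minimizer. Conversely, any minimizer is then broken. Its energy is a value of $\Phi_n$ that equals $e_*$, which forces $n=1$.
\end{proof}

\begin{cor}\label{cor:K}
Let $K=\sup_{F\ge1}F^3[\gamma-W(F)]$. Then $\la_c<\infty$ if $\ep<9K/8$, and $\la_c=\infty$ if $\ep\ge18K/\pi^2$. In particular, $\la_c$ is finite for all $\ep$ if and only if $K=\infty$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:global}, $\la_c<\infty$ if and only if $e_*<\gamma$. If $\ep<9K/8$, choose $b\in(0,1]$ with $\Delta:=\gamma-w(b)>8\ep b^3/9$. Then $\Phi_1(b)\le w(b)+\frac23\sqrt{2\ep b^3\Delta}<\gamma$.

Conversely, suppose $e_*=\Phi_1(b)<\gamma$ and $K<\infty$, and let $P=P_{0,b}$. Regard $v=P^{3/2}$ as a function of $x=\int_0^yP\in[0,1]$. Since $v(1)=0$, Poincar\'e's inequality gives
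\[
0>e_*-\gamma=\int_0^1\Big[\frac{2\ep}9v_x^2+w(P)-\gamma\Big]dx\ge\Big(\frac{\ep\pi^2}{18}-K\Big)\int_0^1v^2dx .\qedhere
\]
\end{proof}

We can now prove the sharp form of \cite[Theorem 5.2]{RHA}.

\begin{thm}\label{thm:local}
For every $W$ satisfying \eqref{hyp} and every $\ep>0$,
\[
\la_1\le\la_m\le C_*\la_1 .
\]
Thus $\la_m<\infty$ if and only if $F^5\ddot W(F)\le-\ep\pi^2$ for all large $F$. For $\la>C_*\la_1$, the stable states are exactly the one-crack and two-crack solutions whose maximum $b$ is a local minimum point of $\Phi_1$ and $\Phi_2$, respectively.

If \eqref{mono} holds and $\la>\la_m$, then the one-crack solution is, up to reflection, the only strictly stable state and the only global minimizer.
\end{thm}

\begin{proof}
Proposition \ref{prop:hom} gives the lower bound, and excludes the homogeneous state for $\la>\la_1$. A stable neck has one arc, by Theorem \ref{thm:class}(ii). Hence $\la=\ell<C_*\la_1$, by Theorem \ref{thm:length}(i). This is the upper bound. The same estimate shows that for $\la>C_*\la_1$ all one-crack solutions have $\la>\ell$, so Theorem \ref{thm:class} gives the list of stable states.

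If $\la_m<\infty$ and \eqref{mono} holds, then Theorem \ref{thm:global} provides a one-crack solution with $\la_*\le\la_c\le\la_m$. The last assertion follows from that theorem, Corollary \ref{cor:unique} and Theorem \ref{thm:class}(ii).
\end{proof}

\begin{rem}
The word ``strictly'' cannot be omitted from the last assertion. Two-crack solutions are stable by Corollary \ref{cor:unique}, in agreement with the computations of \cite{gupta}.
\end{rem}

\section{Long Bars and Specific Models}

Small values of $\ep$ describe long bars \cite{RHA}. We first show that in such bars a stable neck is nearly homogeneous.

\begin{prop}\label{prop:shallow}
Let $\ep_j\to0$, and let $H_j$ be stable necks for $\ep=\ep_j$, with ranges $[a_j,b_j]$. If $a_j\to a$ and $b_j\to b$, then $a=b$, and either $a=0$ or $\ddot W^*(a)=0$.
\end{prop}

\begin{proof}
We may take $H_j$ increasing. The functions $Z_j(t)=H_j(\sqrt{\ep_j}\,t)$ solve $Z_j''=\dot W^*(Z_j)-\vp_j$ on intervals of length greater than $\ep_j^{-1/2}$. Along a subsequence, $\vp_j\to\vp$ and $Z_j\to Z$ in $C^2_{\rm loc}[0,\infty)$. The limit is nondecreasing, $Z'$ is bounded, $Z(0)=a$ and $Z'(0)=0$.

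Put $Q_j[\eta]=\int[(\eta')^2+\ddot W^*(Z_j)\eta^2]\,dt$, and define $Q_\infty$ likewise with $Z$. Let $\eta\in H^1(0,\infty)$ have bounded support, and choose $\chi\in C_c^\infty(1,2)$ with $\int\chi=-\int\eta$. We test stability with $\eta+R^{-1}\chi(t/R)$. For large $R$ the two supports are disjoint. The second term contributes at most $C/R$, because $\ddot W^*$ is bounded above on $(0,1]$. Hence
\begin{equation}\label{Qj}
\liminf_{j\to\infty}Q_j[\eta]\ge0 .
\end{equation}

Suppose that $Z''(0)>0$. Then $Z>0$ for $t>0$, and Fatou's lemma gives $Q_\infty[\eta]\ge\limsup Q_j[\eta]\ge0$. In particular $\ddot W^*(Z)$ and $Z'''=\ddot W^*(Z)Z'$ are integrable near $t=0$. Let $\phi$ equal $1$ on $[0,R]$, decrease linearly to $0$ on $[R,2R]$, and vanish thereafter. Let $\psi=(1-t)_+$. For $R>1$, integration by parts yields
\[
0\le Q_\infty[Z'\phi+\tau\psi]=\int(Z'\phi')^2dt-2\tau Z''(0)+\tau^2Q_\infty[\psi].
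\]
The integral is $O(1/R)$, so this fails for small $\tau>0$ and large $R$.

Thus $Z''(0)=0$, that is, $\vp=\dot W^*(a)$. The limit of the functions $U$ is then $W^*$ minus its tangent at $a$. It is nonnegative on $[a,b]$ and vanishes at $b$. Strict concavity if $a<\kappa$, and strict convexity if $a=\kappa$, force $b=a$. So $Z\equiv a$. If $a>0$, then \eqref{Qj} with slowly varying $\eta$ gives $\ddot W^*(a)\ge0$. Equality holds because $a\le\kappa$.
\end{proof}

We also need the test function $H''$, used by Laugesen \& Pugh \cite{LP1,LP2}. Let $H$ be a neck, with $W^*$ of class $C^4$ on its range. Then $H''$ has mean zero and $H'''$ vanishes at both ends. Differentiating \eqref{EL} twice and integrating by parts, we find
\begin{equation}\label{LP}
LH''=-W^{*(3)}(H)(H')^2,\qquad Q[H'']=\frac13\int_0^\la W^{*(4)}(H)(H')^4dy .
\end{equation}

\begin{thm}\label{thm:long}
Let $W$ satisfy \eqref{hyp}.

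(i) For all sufficiently small $\ep$ we have $\la_c=\la_G$. The global minimizer is the homogeneous state for $\la<\la_G$. For $\la>\la_G$ it is a one-crack solution, unique up to reflection.

(ii) Suppose that $\la_1<\infty$ for some $\ep$. Then $\la_m-\la_1\to0$ as $\ep\to0$. For small $\ep$ there is exactly one one-crack solution, up to reflection, and it is strictly stable for all $\la>\la_*$.

(iii) Suppose in addition that $\ddot W<0$ on $(1/\kappa,\infty)$, that $W$ is $C^4$ near $1/\kappa$, and that $W^{(3)}(1/\kappa)\ne0$. Then for small $\ep$ no neck is stable, and $\la_m=\la_1$.
\end{thm}

\begin{proof}
(i) A minimizing neck satisfies $w(b)<e_*\le\Phi_1(1)=O(\sqrt\ep)$. So $b\to1$ as $\ep\to0$, while $a<\kappa$. Proposition \ref{prop:shallow} excludes such necks for small $\ep$. The minimum points of $\Phi_1$ likewise tend to $1$. They solve $m(0,b)=1$, so there is only one, by Proposition \ref{prop:Phi}. The claim follows from Theorem \ref{thm:global}.

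(ii) Since $\la_1$ is nondecreasing in $\ep$, it stays bounded as $\ep\to0$. By Theorem \ref{thm:length}(i), all chords with $m=1$ have $b$ bounded away from zero. As $m$ is proportional to $\sqrt\ep$, all roots of $m(0,b)=1$ tend to $1$. For small $\ep$ there is therefore exactly one, the unique minimum point of $\Phi_1$, and Theorem \ref{thm:class}(iii) applies.

By Proposition \ref{prop:shallow}, any sequence of stable necks with $\ep_j\to0$ has a subsequence whose stretches converge to a zero of $\ddot W$. By \eqref{la1}, such a zero is at most $\la_1$ for every $\ep$. With Proposition \ref{prop:hom}, this gives $\la_m-\la_1\to0$.

(iii) Otherwise there are stable necks $H=H_j$ whose ranges shrink to $\kappa$. Note that $k:=W^{*(3)}(\kappa)>0$. Put $X=\int(H')^4dy$, and let $\zeta$ be $(H')^2$ minus its mean, so that $\int(H')^2\zeta=\int\zeta^2\le X$. Integration by parts gives $3\ep\int(H'H'')^2=-\int\ddot W^*(H)(H')^4$. Since $\ddot W^*(\kappa)=0$, it follows that
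\[
Q[\zeta]=\int_0^\la\ddot W^*(H)\Big[\zeta^2-\frac43(H')^4\Big]dy=o(X).
\]
By \eqref{LP}, $Q[H'']=O(X)$, and the bilinear form of $Q$ takes on the pair $(H'',\zeta)$ the value
\[
\int_0^\la\zeta\,LH''\,dy=-k\int_0^\la\zeta^2dy+o(X).
\]
The Cauchy--Schwarz inequality for the nonnegative form $Q$ thus yields
\begin{equation}\label{oX}
\int_0^\la\zeta^2dy=o(X).
\end{equation}

Now write $U(z)=(z-a)(b-z)r(z)$. The positive function $r$ is minus a second divided difference of $W^*$. Hence $\dot r(z)=-W^{*(3)}(\xi)/6$ for some $\xi\in[a,b]$, and $-k/3\le\dot r\le-k/12$ for large $j$. With $t=(z-a)/(b-a)$, this gives $(1-t)/4\le r(z)/r(a)\le1$. Therefore $(H')^2$ is a constant multiple of a function $u(t)$ with
\[
t(1-t)^2/4\le u(t)\le t(1-t),
\]
and $dy$ is a constant multiple of $u^{-1/2}dt$. For some constant $\bar u$ we obtain
\[
\frac1X\int_0^\la\zeta^2dy=\frac{\int_0^1(u-\bar u)^2u^{-1/2}dt}{\int_0^1u^{3/2}dt}\ge\int_0^1(u-\bar u)^2dt .
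\]
Since $u\le\frac1{64}$ on $[0,\frac1{64}]$ and $u\ge\frac1{32}$ on $[\frac14,\frac12]$, the last integral exceeds an absolute positive constant. This contradicts \eqref{oX}.
\end{proof}

\begin{rem}
The minimum point of $\Phi_1$ tends to $1$ as $\ep\to0$. Hence $e_*\sim G\sqrt\ep$, where $G=\int_0^1\sqrt{2W^*}\,dz$ is the surface energy constant of \cite{RHA,HPR}. If $\ddot W(1)>0$, Theorem \ref{thm:long}(i) gives $\la_c-1\sim[2G/\ddot W(1)]^{1/2}\ep^{1/4}$.
\end{rem}

We conclude with specific models. The first four show that the constants in Theorems \ref{thm:global} and \ref{thm:local} are optimal. For a one-crack solution, \eqref{lmS} and the bound $U\le W^*$ give
\begin{equation}\label{llow}
\ell=1+(\ell-m)\ge1+\sqrt{\frac\ep2}\int_0^b\frac{1-z}{\sqrt{zw(z)}}\,dz .
\end{equation}

\begin{ex}[The lower bounds]
Let $W(F)=(1-1/F)^2$, so that $W^*(z)=z(1-z)^2$. For any neck, \eqref{LP} gives $Q[H'']=0$, while $LH''=-6(H')^2$ is not constant. By \eqref{null} no neck is stable; this is a case of the criterion in \cite{LP1}. Also $F^4\dot W=2F(F-1)$ and $F^5\ddot W=6F-4F^2$. Hence \eqref{mono} holds, and for every $\ep>0$,
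\[
\la_*\le\la_c=\la_G\le\la_m=\la_1=\frac{3+\sqrt{9+4\ep\pi^2}}4 .
\]
The one-crack solution is strictly stable for all $\la>\la_*$.
\end{ex}

\begin{ex}[The constant $2$]
Let $W(F)=(1-F^{-p})^2$, which satisfies \eqref{hyp}, and fix $\ep$ with $\theta:=\frac23\sqrt{2\ep}<1$. Since $w\le1$ on $[0,1]$, we have $W(\la_G)\le\Phi_1(1)\le\theta$. Thus $\la_G\to1$ as $p\to\infty$. A minimum point of $\Phi_1$ has $w(b)<e_*$, so $b>1/\la_G$ and $b\to1$. By Theorem \ref{thm:global} and \eqref{llow},
\[
\liminf_{p\to\infty}\frac{\la_c}{\la_G}\ge1+\sqrt{\frac\ep2}\int_0^1\frac{1-z}{\sqrt z}\,dz=1+\theta .
\]
Here $\theta$ may be taken arbitrarily close to $1$.
\end{ex}

\begin{ex}[The constant $C_*$]\label{ex:C}
Let $\ep=12/\pi^2$ and, for integers $k\ge4$,
\[
W_k(F)=1-\frac{kF^{-3}-3F^{-k}}{k-3}+\frac1k\Big(1-\frac1F\Big)^2 .
\]
Then $W_k(1)=0$, $\dot W_k$ has the sign of $F-1$, and
\[
F^5\ddot W_k=\frac{3k}{k-3}\big[(k+1)F^{3-k}-4\big]+\frac{6F-4F^2}k .
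\]
This is positive on $(0,1]$, and on $[1,\infty)$ it has negative derivative and tends to $-\infty$. So \eqref{hyp} and \eqref{mono} hold. Moreover $W_k^*$ is a polynomial with $\ddot W_k^*(0)<0$, and the characteristic equation has one simple root for each mode, exactly as in \cite{RHA}.

For fixed $F>1$ and large $k$,
\[
F^5\ddot W_k+12\le-\frac{36}{k-3}+\frac2k+\frac{3k(k+1)}{k-3}F^{3-k}<0 ,
\]
so $\la_1\to1$. The one-crack solution has $b>1/\la_1$, and $w(z)\le(1+o(1))(1-z^3)$ uniformly on $[0,1]$. By \eqref{llow},
\[
\liminf_{k\to\infty}\la_*\ge1+\frac{\sqrt6}\pi\int_0^1\frac{1-z}{\sqrt{z(1-z^3)}}\,dz=C_* .
\]
Since $\la_*\le\la_c\le\la_m\le C_*\la_1$, each of $\la_*/\la_1$, $\la_c/\la_1$ and $\la_m/\la_1$ tends to $C_*$.
\end{ex}

\begin{ex}[Stable necks beyond both $\la_1$ and $\la_*$]
Fix $\mu>1$ and $1<\la<C_*$. In Example \ref{ex:C}, choose $k$ with $\la_1<\mu$ and $\la_c>\la$, and let $H$ be an unbroken minimizer at $\la$. Take $F_0>\max\{\mu^2,1/\min H\}$. Define $\omega\in C^3(0,\infty)$ by
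\[
\omega(F)=F\ \text{ for }F\le F_0,\qquad F^5\ddot\omega=-c(F-F_0)_+^2,
\]
with $c>0$ chosen so that $\dot\omega\to0$ at infinity. Then $\omega$ is increasing and bounded.

For $s>0$ let $\tilde W=W_k+s\omega$. The function $F^5\ddot{\tilde W}$ is still positive on $(0,1]$ and strictly decreasing on $[1,\infty)$, and $\la_1$ is unchanged. The well of $\tilde W$ lies at some $F_s<1$. The normalized energy $\tilde W(F_sF)-\tilde W(F_s)$ satisfies \eqref{hyp} and \eqref{mono}. With the coefficient $\ep F_s^{-3}$, it defines the same problem with all stretches divided by $F_s$. We may therefore compute ratios of stretches with $\tilde W$ itself.

Near $H$ the energy has changed only by the constant $s\la$. So $H$ remains stable, and $\la_m\ge\la$. The one-crack solution has $1/b<\la_1<\mu$, whence $U(z)\ge s(\mu^2-\mu)z$ for $z\le\mu^{-2}$. The part of its arc where $P\le\mu^{-2}$ thus has length $O(s^{-1/2})$. The rest has length at most $\mu^2$, because $m=1$. Letting $s\to\infty$, we obtain
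\[
\liminf_{s\to\infty}\frac{\la_m}{\max\{\la_1,\la_*\}}\ge\frac\la{\mu^2},
\]
and the right side may be taken arbitrarily close to $C_*$.
\end{ex}

\begin{ex}[Lennard-Jones energies]
For $W(F)=(1-F^{-6})^2$ we have $F^5\ddot W\to0$, so $\la_m=\infty$ for every $\ep$. Here $K=\frac43\sqrt{2/3}$. By Corollary \ref{cor:K}, global minimizers eventually break if $\ep\le1$, and never do if $\ep\ge2$. Thus \eqref{hyp} alone does not guarantee fracture.

For this energy $D(t,b)\le2b^3$, so $m(0,b)\to\infty$ as $b\to0$. We can therefore choose $b_1<b_2$ and $\ep$ with $m(0,b_1)>1>m(0,b_2)$. Now add $\delta(1-1/F)^2$ to $W$. For small $\delta>0$ both inequalities persist. So does \eqref{hyp}, because the only zero of $\ddot W$ is simple and lies in $(1,3/2)$, while the added term is convex for $F<3/2$ and concave beyond.

The new energy has $\la_1<\infty$, and hence $m(0,b)<1$ for small $b$, by Theorem \ref{thm:length}(i). By Proposition \ref{prop:Phi}, $\Phi_1$ has local minima in both $(0,b_1)$ and $(b_2,1)$. For every $\la>C_*\la_1$ there are then two stable one-crack solutions with different maxima. The uniqueness statement of Corollary \ref{cor:unique} therefore requires a hypothesis such as \eqref{mono}, even when $\ddot W^*(0)<0$.
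\end{ex}

\begin{thebibliography}{99}

\bibitem{griffith}
A.~A. Griffith. The phenomena of rupture and flow in solids. \emph{Philos. Trans. Roy. Soc. London A}, 221:163--198, 1921.

\bibitem{RHA}
P.~Rosakis, T.~J. Healey, and U.~Alyanak. The inverse-deformation approach to fracture. \emph{J. Mech. Phys. Solids}, 150:104352, 2021. Statement numbers refer to arXiv:2006.16770.

\bibitem{shield}
R.~T. Shield. Inverse deformation results in finite elasticity. \emph{Z. Angew. Math. Phys.}, 18:490--500, 1967.

\bibitem{trusk}
L.~Truskinovsky. Fracture as a phase transition. In R.~C. Batra and M.~F. Beatty, editors, \emph{Contemporary Research in the Mechanics and Mathematics of Materials}, pages 322--332. CIMNE, Barcelona, 1996.

\bibitem{HPR}
T.~J. Healey, R.~Paroni, and P.~Rosakis. Sharp-interface limits for brittle fracture via the inverse-deformation formulation. arXiv:2403.00838, 2024.

\bibitem{gupta}
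A.~Gupta. Irreversibility condition and stability of equilibria in the inverse-deformation approach to fracture. arXiv:2512.04479, 2025.

\bibitem{LP1}
R.~S. Laugesen and M.~C. Pugh. Linear stability of steady states for thin film and Cahn--Hilliard type equations. \emph{Arch. Ration. Mech. Anal.}, 154:3--51, 2000.

\bibitem{LP2}
R.~S. Laugesen and M.~C. Pugh. Energy levels of steady states for thin film type equations. \emph{J. Differential Equations}, 182:377--415, 2002.

\bibitem{cgs}
J.~Carr, M.~E. Gurtin, and M.~Slemrod. Structured phase transitions on a finite interval. \emph{Arch. Rational Mech. Anal.}, 86:317--351, 1984.

\bibitem{modica}
L.~Modica. The gradient theory of phase transitions and the minimal interface criterion. \emph{Arch. Rational Mech. Anal.}, 98:123--142, 1987.

\bibitem{BP}
A.~L. Bertozzi and M.~C. Pugh. Long-wave instabilities and saturation in thin film equations. \emph{Comm. Pure Appl. Math.}, 51:625--661, 1998.

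\end{thebibliography}
\end{document}
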